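\documentclass[10pt, twoside]{amsart}
\usepackage{amssymb, amsmath, hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zh}{{\widehat{\mathbb Z}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Af}{{\mathbb A_{\mathrm{fin}}}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\G}{{\Gamma}}
\newcommand{\vp}{{\varphi}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Products Of Hecke Eigenforms Away From The Level}
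\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study identities $h=fg$ between modular forms for $\G_1(N)$, of weight at least $2$, that are Hecke eigenforms only away from the level. Ghate studied this problem for square-free $N$ and Emmons for prime $N$. Johnson treated every $N$, but for eigenforms of all the Hecke operators. We allow every $N$ and arbitrary oldforms. If one factor is not a cusp form, and either $h$ is a cusp form or the factors have different weights, we prove that the level and the weights are bounded by an absolute constant, up to the substitution $z\mapsto dz$. Neither hypothesis can be dropped. Without them, we prove that an identity is either a difference of squares or has level bounded by a fixed power of the levels of the underlying newforms, times a constant. One ingredient is that $r$ linearly independent modular forms of level prime to $p$ remain independent over $\C((q^p))$ as soon as $p>27r^3$.
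\end{abstract}
\maketitle

\section{Introduction} \label{sec1}
How large can the level and the weights be in an identity
\[
h=f\cdot g
\]
between Hecke eigenforms for $\G_1(N)$? For $N=1$, Duke \cite{duke99} and Ghate \cite{ghate00} found that there are 16 identities. For $N>1$ the answer depends on what is meant by an eigenform. Johnson \cite{johnson13} required $f$, $g$ and $h$ to be eigenvectors of every Hecke operator, including those at the primes dividing $N$. He showed that there are 61 such identities with factors of weight at least $2$. The analogous question for Hilbert modular forms of full level is studied in \cite{jz19}, \cite{yz21} and \cite{cgqz26}.

Ghate \cite{ghate02} and Emmons \cite{emmons05} asked the more general question in which only the operators $T_p$ with $p\nmid N$ are used. Ghate obtained results for square-free $N$ and weights at least $3$, under further conditions on $f$ and $g$. Emmons classified the identities for $\G_0(p)$ with $p\geq5$ prime. We take up their question for arbitrary $N$.

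\emph{Throughout, an eigenform is a non-zero element of some $\M_k(N,\chi)$, $k\geq2$, that is an eigenvector of $T_p$ for all primes $p\nmid N$.} An eigenform $F$ is an arbitrary linear combination of the forms $F^\circ(dz)$, for a single newform $F^\circ$. We call the level $C_F$ of $F^\circ$ the \emph{conductor} of $F$.

\begin{rmk}
By an \emph{identity} we mean an equation $h=fg$ between eigenforms. Its \emph{level} is the least $N$ such that $f$ and $g$ are modular for $\G_1(N)$. The substitution $z\mapsto dz$ turns one identity into another. We therefore consider only \emph{primitive} identities, those for which there is no $d>1$ with $f,g\in\C[[q^d]]$.
\end{rmk}

\begin{theo} \label{thm1}
There is an effectively computable absolute constant $B$ with the following property. Let $h=fg$ be a primitive identity of level $N$, where $f$ and $g$ have weights $k$ and $l$. Assume that
\begin{enumerate}
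\item[(i)] $f$ and $g$ are not both cusp forms, and
\item[(ii)] $h$ is a cusp form, or $k\neq l$.
\end{enumerate}
Then $N$, $k$ and $l$ are at most $B$.
\end{theo}
In particular, only finitely many newforms underlie these identities.

\begin{coro} \label{cor1}
A primitive identity of odd or square-free level has $N,k,l\leq B$, unless $k=l$ and all three forms are Eisenstein series.
\end{coro}

Theorem \ref{thm1} becomes false if either hypothesis is removed, because of the following construction (see Section \ref{sec7}). Let $u$ and $v$ be linearly independent eigenforms with the same eigenvalues. Suppose that $u^2$ and $v^2$ are also eigenforms with a common system of eigenvalues. Then for $r\in\C^\times$ we have the identity
\[
r(u^2-v^2)=(u+v)\cdot r(u-v),
\]
which we call a \emph{difference of squares}. The next theorem needs neither (i) nor (ii). It says that this is the only way to obtain identities of unbounded level from three given newforms.

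\begin{theo} \label{thm2}
Let $h=fg$ be a primitive identity of level $N$ that is not a difference of squares. Then $N$ divides $\Pi^4\operatorname{lcm}(C_f,C_g,C_h)^6$, where $\Pi$ is the product of the primes less than $1728$.
\end{theo}

The proof uses a statement about arbitrary modular forms, in which the bound depends on neither the weights nor the level.

\begin{theo} \label{thm3}
Let $a_1,\ldots,a_r$ be linearly independent modular forms of any integral weights for $\G_1(N)$, and let $p>27r^3$ be a prime not dividing $N$. Then their $q$-expansions are linearly independent over $\C((q^p))$.
\end{theo}
Thus a non-trivial modular equation $\sum_{i=1}^r a_i(z)b_i(pz)=0$, with the $a_i$ of level prime to $p$, can exist only for $p\leq27r^3$.

The method of \cite{johnson13} is to compare the first few Fourier coefficients. This gives no information here. If $N$ is divisible by enough small prime powers, the coefficients of $q,q^2,\ldots,q^m$ in an eigenform can be prescribed freely. We instead prove two inequalities that point in opposite directions. Theorem \ref{thm2} bounds the level by a power of the conductors. Theorem \ref{thm4} bounds the conductors and the weights by an arbitrarily small power of $(k+l)N$. For the latter we find a cusp near which the Eisenstein factor $f$ is almost constant, while $g$ is not yet small. There $g$ and $h$ are almost proportional, and this conflicts with their Hecke relations, since their weights differ.

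To prove Theorem \ref{thm3} we put a map to projective space in balanced position and apply a spectral gap. Balancing goes back to Hersch and to Bourguignon, Li and Yau \cite{bly94}. Forster \cite{forster02} combined it with a spectral bound to estimate the ranks of matrices, and Abramovich \cite{abr96} used a related argument to bound the gonality of modular curves.

\section{Preliminaries} \label{sec2}
We write $e(z)=e^{2\pi iz}$, $v_p$ for the $p$-adic valuation and $\tau$ for the divisor function. A matrix $\gamma=\sm abcd$ of positive determinant acts in weight $k$ by $F|\gamma=(\det\gamma)^{k/2}(cz+d)^{-k}F(\gamma z)$. Implied constants are absolute and effective, except that those in $\ll_\eps$ depend on $\eps$.

Let $F$ be an eigenform of weight $k_F$ for $\G_1(N)$. By the theory of newforms and Eisenstein series (\cite{ds05}, Sections 4.5, 4.6 and 5.8), $F$ is a cusp form or an Eisenstein series, and it has a unique expression
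\begin{equation}
F(z)=\sum_{d\,|\,N/C_F}\theta_d\,d^{k_F/2}F^\circ(dz). \label{old}
\end{equation}
We denote the coefficients of $F^\circ$ by $\lambda_F(m)$, with $\lambda_F(1)=1$, and we put
\[
\|F\|=\max_d|\theta_d|.
\]
For the eigenvalues $1+p$ in weight $2$ we take $C_F=1$, and $F^\circ$ is the real-analytic Eisenstein series of weight $2$ and level $1$.

It is convenient to index the expansions of $F$ at all the cusps adelically. Put
\[
a(t)=\sm t001,\quad n(b)=\sm1b01,\quad n^-(b)=\sm10b1,\quad w=\sm01{-1}0.
\]
Let $K_1(N)\subset\GL_2(\Zh)$ consist of the matrices whose bottom row is $(0,1)$ modulo $N$.

\begin{defi}
Given $x\in\GL_2(\Af)$, choose $\gamma\in\GL_2^+(\Q)$ with $x\in\gamma K_1(N)$ and set $F_x=F|\gamma^{-1}$. Let $\vp_F(x)$ be the constant term of $F_x$, and let $W_F(x)$ be its coefficient of $e(z)$.
\end{defi}
We have $(fg)_x=f_xg_x$ and
\begin{equation}
F_x(z)=\vp_F(x)+\sum_{t\in\Q_{>0}}t^{k_F/2}\,W_F(a(t)x)\,e(tz). \label{four}
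\end{equation}
If $x=\kappa a(D)$ with $\kappa\in\GL_2(\Zh)$ and $D|N$, then $F_x$ is modular for $\G(N)$ and depends on $\kappa$ only modulo $N$. In this case only $t\in N^{-1}\Z$ occur in \eqref{four}.

The function $\vp_F$ vanishes identically if and only if $F$ is a cusp form. If $F$ is an Eisenstein series, there are Hecke characters $\mu_1,\mu_2$ of finite order, whose conductors have product $C_F$, such that
\begin{equation}
\vp_F\left(\sm{t_1}{b}{0}{t_2}x\right)=\mu_1(t_1)\mu_2(t_2)\,|t_1/t_2|^{k_F/2}\,\vp_F(x). \label{ind}
\end{equation}

In all cases the function $W_{F^\circ}$ is a product of local Whittaker functions, and so
\begin{equation}
W_F(x)=\sum_d\theta_d\prod_pW_{p,v_p(d)}(x_p),\qquad W_{p,j}(x)=W_{p,0}(xa(p^{-j})). \label{fact}
\end{equation}
Here $W_{p,0}$ is the new vector in the Whittaker model of the local representation $\pi_p$ attached to $F^\circ$ (\cite{jl70}, \cite{cas73}). For an Eisenstein series, $\pi_p$ is the induced representation described by \eqref{ind}. The function $W_{p,0}$ is right invariant under $K_1(C_F)$ and has a unitary central character $\omega$. It satisfies $W_{p,0}(n(b)x)=\psi(b)W_{p,0}(x)$ for a character $\psi$ of $\Q_p$ with kernel $\Z_p$, and
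\begin{equation}
W_{p,0}(a(p^r))=p^{-rk_F/2}\lambda_F(p^r), \label{kir}
\end{equation}
where the right side is zero for $r<0$.

\section{Properties of Whittaker Functions} \label{sec3}
In this section $k\geq2$ is an integer, and $F$ is either a cusp form of any weight or an Eisenstein series of weight at most $2k$. Fix a prime $p|N$. We write $n=v_p(N)$, $c=v_p(C_F)$, $\pi=\pi_p$ and $W_j=W_{p,j}$.

Let $\chi$ be a character of $\Z_p^\times$, extended by $\chi(p)=1$. Let $c(\chi)$ and $c_\chi$ be the conductor exponents of $\chi$ and of $\pi\otimes\chi$. For $W$ in the Whittaker model of $\pi$, put
\begin{align*}
I_\chi(X)&=\sum_rX^r\int_{\Z_p^\times}W(a(p^ru))\,\chi(u)\,du,\\
I'_\chi(X)&=\sum_sX^s\int_{\Z_p^\times}W(a(p^su)w)\,(\chi\omega)^{-1}(p^su)\,du,
\end{align*}
where $du$ has total mass $1$. The local functional equation (\cite{jl70}, Theorem 2.18) is the equality of Laurent polynomials
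\begin{equation}
P'_\chi(X)\,I'_\chi(X)=\epsilon_\chi\,X^{-c_\chi}\,P_\chi(X^{-1})\,I_\chi(X^{-1}). \label{fe}
\end{equation}
Here $P_\chi(p^{1/2-s})=L(s,\pi\otimes\chi)^{-1}$, and $P'_\chi$ is the same polynomial for the dual. Both have degree at most $2$, constant term $1$, and reciprocal roots of modulus at most $p^k$. Also $|\epsilon_\chi|^{\pm1}\leq p^{kc_\chi}$ and $\sum_rW_0(a(p^r))X^r=1/P_1(X)$. For an Eisenstein series of weight $2$ the representation $\pi$ may be reducible. These facts then follow by analytic continuation in the inducing characters.

We have $c_\chi\leq2\max(c,c(\chi))$. In the other direction, there are characters $\nu_1,\nu_2$ of $\Z_p^\times$, depending only on $\pi$, such that
\begin{equation}
c_\chi\geq c(\nu_1\chi)+c(\nu_2\chi). \label{twist}
\end{equation}
This is clear for principal series and for twists of the Steinberg representation. For supercuspidal $\pi$ it holds because, if $\pi_0$ has the least conductor among its twists, then $\pi_0\otimes\chi$ has conductor exponent $\max(c(\pi_0),2c(\chi))$ (\cite{tun78}, Proposition 3.4).

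The next proposition says that at every cusp, each term of an oldform can be recovered from Fourier coefficients of small index.

\begin{prop} \label{local}
Let $W=\sum_{j=0}^{n-c}\theta_jW_j$, let $0\leq m\leq n$ and let $\kappa\in\GL_2(\Z_p)$. Put $\delta_p=6$ for $p\leq3$ and $\delta_p=0$ for $p\geq5$.
\begin{enumerate}
\item[(a)] For $t\in\Q_p^\times$ we have
\[
|W(a(t)\kappa a(p^m))|\leq p^{O(k(n+\max(0,v_p(t))))}\max_j|\theta_j|.
\]
\item[(b)] Let $j\leq m\leq j+c$. Suppose either that the lower right entry of $\kappa$ is a unit and $e_0=m-j$, or that the lower left entry is a unit and $e_0=j+c-m$. Then
\[
\theta_j=\int W(a(t)\kappa a(p^m))\,d\nu(t)
\]
for a complex measure $\nu$ that is independent of $W$, has total variation at most $p^{O(kn)}$, and is supported where $v_p(t)\leq\delta_p-e_0$.
\end{enumerate}
\end{prop}
\begin{proof}
The Atkin--Lehner map $W\mapsto\omega^{-1}(\det x)W(xwa(p^n))$ sends $W_j$ to a multiple of the function $W_{n-c-j}$ for $\pi\otimes\omega^{-1}$, and the multiple has modulus $|\epsilon_1|$. This map replaces $m$ by $n-m$ and $\kappa$ by $\kappa w^{-1}$. It therefore exchanges the two alternatives in (b). So in both parts we may assume that the lower right entry of $\kappa$ is a unit.

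Multiplying $\kappa$ on the left by an upper triangular element of $\GL_2(\Z_p)$ changes $t$ by a unit and $W$ by a factor of modulus $1$. Also, $\kappa$ matters only modulo $p^n$. So we may take $\kappa=n^-(y)$ with $0\leq v_p(y)\leq n$. Put
\[
b=y^{-1}p^{-m},\qquad i=-v_p(b),\qquad W'(x)=W(xn(b)),
\]
so that $m\leq i\leq2n$. We have
\[
n^-(y)a(p^m)=-yp^m\cdot n(1/y)\,a(y^{-2}p^{-m})\,w\,n(b).
\]
Hence $W(a(t)\kappa a(p^m))$ equals $W'(a(ty^{-2}p^{-m})w)$ up to a factor of modulus $1$. We form $I_\chi$ and $I'_\chi$ from $W'$. The coefficient of $X^s$ in $I'_\chi$ is then an average, with weights of modulus $1$, of the values $W(a(t)\kappa a(p^m))$ with
\begin{equation}
v_p(t)=s+2i-m. \label{index}
\end{equation}

Put $\alpha_r=W(a(p^r))$. Then $W'(a(t))=\psi(tb)\alpha_{v_p(t)}$, and so
\begin{equation}
I_1=-\frac{\alpha_{i-1}}{p-1}X^{i-1}+\sum_{r\geq i}\alpha_rX^r,\qquad
I_\chi=G_\chi\,\alpha_{i-e}X^{i-e}\quad\text{if } c(\chi)=e\geq1. \label{gauss}
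\end{equation}
Here $G_\chi$ is a normalized Gauss sum, with $p^{-e/2}\leq|G_\chi|\leq1$. We also have
\begin{equation}
\sum_j\theta_jX^j=P_1(X)\sum_r\alpha_rX^r. \label{theta}
\end{equation}
It follows that $I_\chi=0$ unless $c(\chi)\leq2n$, and that each $P_\chi I_\chi$ is a polynomial of degree $O(n)$ with coefficients at most $p^{O(kn)}\max|\theta_j|$. Dividing \eqref{fe} by $P'_\chi$ and applying Fourier inversion on $\Z_p^\times$ gives (a).

By \eqref{index} and \eqref{theta}, part (b) will follow if, for $j-2\leq r\leq j$, we can write $\alpha_r$ as a linear combination of size $p^{O(kn)}$ of coefficients of the $I'_\chi$ of index $s\leq r-2i+\delta_p$. By \eqref{fe}, the coefficient of $X^r$ in $P_\chi I_\chi$ is such a combination with indices $s\leq-r-c_\chi$. Put $e=i-r\geq0$.

Suppose that $e\geq1$ and $(p,e)\neq(2,1)$. We claim that there is a $\chi$ with $c(\chi)=e$ and $c_\chi\geq2e-\delta_p$. For $p\geq5$ there are more than $2\phi(p^{e-1})$ characters with $c(\chi)=e$, where $\phi$ is Euler's function. So one of them has $c(\nu_1\chi),c(\nu_2\chi)\geq e$, and \eqref{twist} applies. For $p\leq3$ and $e\geq4$ there are more than $2p^{e-4}$ of them, so one has $c(\nu_1\chi),c(\nu_2\chi)\geq e-3$. For $p\leq3$ and $e\leq3$ any of them will do. For this $\chi$, the coefficient of $X^r$ in $P_\chi I_\chi$ is $G_\chi\alpha_r$, and $-r-c_\chi\leq r-2i+\delta_p$, as required.

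In the other two cases we use $\chi=1$. If $(p,e)=(2,1)$, the coefficient of $X^r$ in $P_1I_1$ is $-\alpha_r$, and $-r=r-2i+2$. If $e=0$, this coefficient is $\alpha_r$ plus a multiple of $\alpha_{r-1}$, which has already been treated, and $-r=r-2i$.
\end{proof}

We apply Proposition \ref{local}(a) at the primes dividing $N$, and \eqref{kir} at the other primes. By \eqref{fact} we obtain, for $\kappa\in\GL_2(\Zh)$, $D|N$ and $t\in\Q_{>0}$,
\begin{equation}
|W_F(a(t)\kappa a(D))|\leq N^{O(k)}\max(1,t)^{O(k)}\,\|F\|. \label{upper}
\end{equation}

\section{Proof Preliminaries} \label{sec4}
Consider an identity satisfying (i) and (ii). After interchanging the factors if necessary, we are in one of two cases.

\begin{case} \label{case1}
The product $h$ is a cusp form and $f$ is an Eisenstein series. If $g$ is also an Eisenstein series, then $k\geq l$.
\end{case}
\begin{case} \label{case2}
All three forms are Eisenstein series, and $k>l$.
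\end{case}

In both cases every Eisenstein series among $f,g,h$ has weight at most $2k$, so Section \ref{sec3} applies to $g$ and to $h$.

\begin{theo} \label{thm4}
Let $h=fg$ be an identity of level $N$ as in Case \ref{case1} or Case \ref{case2}, and put $Z=(k+l)N$. Then for every $\eps>0$ we have
\[
(k+l)\,C_fC_gC_h\ll_\eps Z^\eps.
\]
\end{theo}

Theorem \ref{thm1} follows from Theorems \ref{thm2} and \ref{thm4}. Indeed, in a difference of squares we have $k=l$, and the three forms are all cuspidal or all Eisenstein. This is excluded by (i) and (ii). Hence
\[
Z\ll(k+l)(C_fC_gC_h)^6\ll_\eps Z^{6\eps},
\]
and $\eps=1/7$ bounds $Z$.

For Corollary \ref{cor1} we must show that $f$ and $g$ cannot both be cusp forms. By \eqref{old}, the order of a cuspidal eigenform at $\infty$ divides $N$. If $N$ is odd, the three orders are odd, and one cannot be the sum of the other two. If $N$ is square-free, choose $d$ with $\theta_d\neq0$ in the expression \eqref{old} for $h$, and apply the Atkin--Lehner operator at $d$. The image of $h$ has a non-zero coefficient of $q$, so it is not a product of two cusp forms for $\G_1(N)$.

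\section{Proof of Theorems \ref{thm2} and \ref{thm3}} \label{sec5}
We allow real-analytic forms in the first proposition, because of the exceptional Eisenstein series of weight $2$.

\begin{prop} \label{rank}
Let $a_1,\ldots,a_r$ be linearly independent real-analytic functions on the upper half-plane $\HH$, each invariant under $\G_1(N)$ in some integral weight. Let $p\nmid N$ be a prime with $p>27r^3$. Then the matrix
\[
\big(a_j(z+t/p)\big)_{0\leq t<p,\ 1\leq j\leq r}
\]
has an $r\times r$ minor that is not identically zero.
\end{prop}
\begin{proof}
Give $\Omega=\G_1(N)\backslash\SL_2(\R)$ its invariant probability measure. Let $A:\Omega\to\C^r$ have coordinates $\gamma\mapsto(a_j|\gamma)(i)$. These coordinates are real-analytic and linearly independent. Hence the preimage under $A$ of any hyperplane has measure zero. By compactness of the unit sphere, there is an $\eta\in(0,1)$ such that for every unit vector $v$ the set where $|\langle A,v\rangle|<\eta|A|$ has measure at most $1/(2r)$.

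For a positive definite Hermitian matrix $H$ of determinant $1$, put
\[
J(H)=\int_\Omega\log\frac{A^*HA}{A^*A}.
\]
If $\lambda$ is the largest eigenvalue of $H$, then the smallest is at least $\lambda^{1-r}$. Taking $v$ to be an eigenvector for $\lambda$, we find that $J(H)\geq\frac12\log\lambda+2\log\eta$. So $J$ attains a minimum. After a linear change of coordinates in $\C^r$ the minimum is at the identity matrix $I$. The vanishing of the derivative there says that
\[
Q=\frac{AA^*}{A^*A}-\frac1rI
\]
has mean zero on $\Omega$. The Hilbert--Schmidt norm of $Q$ is at most $1$ wherever $Q$ is defined.

Suppose that all the minors vanish, and put $\sigma_t=p^{-1/2}\sm1t0p$. For every $\gamma$, the $p$ vectors $A(\sigma_t\gamma)$ are then orthogonal to a common unit vector $v$. Thus $\langle Q(\sigma_t\gamma)v,v\rangle=-1/r$, and $\sum_tQ(\sigma_t\gamma)$ has norm at least $p/r$ for almost all $\gamma$. This sum contains all but one of the $p+1$ terms of $T_pQ(\gamma)$.

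On the functions of mean zero in $L^2(\Omega)$, the operator $T_p$ has norm at most $p^{1/2}(p^{7/64}+p^{-7/64})$. This is the bound of Kim and Sarnak \cite{ks03} on the cuspidal spectrum, and the continuous spectrum is tempered. Therefore
\[
p/r\leq p^{39/64}+p^{25/64}+1\leq3p^{39/64},
\]
and so $p\leq(3r)^{64/25}\leq27r^3$.
\end{proof}

Theorem \ref{thm3} follows. A relation over $\C((q^p))$ gives, on replacing $q$ by $e(t/p)q$, a vector in the kernel of this matrix.

For the rest of this section $h=fg$ is a primitive identity of level $N$. Fix a prime $p|N$ and write $N=N_0p^n$ with $p\nmid N_0$. For an eigenform $F$ for $\G_1(N)$, put $c_F=v_p(C_F)$, and let $F_j$ be the sum of the terms of \eqref{old} with $v_p(d)=j$. Put $c=\max(c_f,c_g,c_h)$. By primitivity, $f_0$ and $g_0$ are not both zero. By the minimality of $N$, the terms $f_{n-c_f}$ and $g_{n-c_g}$ are not both zero.

\begin{prop} \label{largep}
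If $c=0$ and $p>1728$, then the identity is a difference of squares.
\end{prop}
\begin{proof}
Write $F=F_0+F'$. Then $F_0$ has level $N_0$ and $F'$ has period $1/p$. The identity reads
\[
(f_0g_0-h_0)\cdot1+f_0\cdot g'+g_0\cdot f'+1\cdot(f'g'-h')=0.
\]
Choose a basis for the span of $f_0g_0-h_0$, $f_0$, $g_0$ and $1$ from among these four functions. Their weights are $k+l$, $k$, $l$ and $0$. By Proposition \ref{rank} with $r\leq4$, the coefficient of each basis element vanishes. Hence $f_0g_0=h_0$ and $f'g'=h'$.

If $f_0$ and $g_0$ were linearly independent, we would get $f'=g'=0$, contrary to $n\geq1$. If $f_0=0$, then $g_0\neq0$, so $f'=0$ and $f=0$, which is absurd. Likewise $g_0\neq0$. Therefore $g_0=rf_0$ and $g'=-rf'$ for some $r\in\C^\times$, and $f'\neq0$. We take $u=f_0$ and $v=f'$. They are holomorphic, because $ru^2=h_0$ and $-rv^2=h'$ are.
\end{proof}

\begin{prop} \label{deep}
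If $n\geq2c+5$, then the identity is a difference of squares.
\end{prop}
\begin{proof}
For $0\leq a,b\leq n$ put $U_a=n(p^{-a})$ and $V_b=n^-(N_0p^b)$. We begin with two observations.

First, an eigenform $F$ is fixed by $U_a$ if and only if $F_j=0$ for all $j<a$. To see this, look at the coefficient of $q^d$ for the least $d$ with $\theta_d\neq0$ and $v_p(d)<a$. Applying the Fricke involution, we see that $F$ is fixed by $V_b$ if and only if $F_j=0$ for all $j>b-c_F$, that is, if and only if $F$ has level $N_0p^b$.

Second, let $\rho\neq0$ be a meromorphic modular form for a congruence subgroup $\G$, and suppose that $\rho$ is fixed by $U_{n-c-2}$ and $V_{c+2}$. Then $\rho$ is a constant, of weight $0$. Indeed, $U_{n-c-2}V_{c+2}$ has trace $2+N_0p^{2c+4-n}\notin\Z$, so no power of it lies in $\G$. Since $\G$ has finite covolume, the stabilizer of $\rho$ in $\SL_2(\R)$ is not discrete. Its Lie algebra is non-zero and stable under $\G$, so the stabilizer is all of $\SL_2(\R)$.

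Now put $U=U_1$ and $V=V_{n-1}$. For $F\in\{f,g,h\}$ put
\[
\alpha_F=F|U-F=F_0|U-F_0,\qquad \zeta_F=F|V-F=F_{n-c_F}|V-F_{n-c_F}.
\]
The function $F_j$ is fixed by $a(p^j)^{-1}\G_1(N_0p^{c_F})a(p^j)$. From the formulas
\begin{align*}
n(x)n^-(y)n(-x)&=\sm{1+xy}{-x^2y}{y}{1-xy},\\
n^-(y)n(x)n^-(-y)&=\sm{1-xy}{x}{-xy^2}{1+xy}
\end{align*}
we see that $\alpha_F$ is fixed by $V_{c+2}$ and that $\zeta_F$ is fixed by $U_{n-c-2}$. In particular $F|VU=F+\alpha_F+\zeta_F$. Substituting $h=fg$ into $h|VU-h|V-h|U+h=0$, we obtain
\begin{equation}
\alpha_f\zeta_g+\alpha_g\zeta_f=0. \label{cross}
\end{equation}
By the first observation, $\alpha_f$ and $\alpha_g$ are not both zero, and neither are $\zeta_f$ and $\zeta_g$.

Suppose that $\alpha_f=0$. Then $\zeta_f=0$ by \eqref{cross}, and $f=\alpha_h/\alpha_g=\zeta_h/\zeta_g$. This contradicts the second observation. The same argument applies to $g$. So all four functions in \eqref{cross} are non-zero. Applying the second observation to $\alpha_g/\alpha_f=-\zeta_g/\zeta_f$, we find that $k=l$ and that this quotient is a constant. We rescale $g$ so that the constant is $1$.

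The equality $\alpha_f=\alpha_g\neq0$ says that $f$ and $g$ have the same coefficients of index prime to $p$, and that these are not all zero. Hence $f$ and $g$ have the same eigenvalues. Put $u=(f+g)/2$ and $v=(f-g)/2$. Then $\alpha_v=\zeta_u=0$, while $\alpha_u$ and $\zeta_v$ are non-zero. So $u$ and $v$ are linearly independent eigenforms. From $h=u^2-v^2$ we get
\[
\alpha_h=\alpha_u(2u+\alpha_u),\qquad\zeta_h=-\zeta_v(2v+\zeta_v).
\]
Thus $u$ is fixed by $V_{c+2}$ and $v$ is fixed by $U_{n-c-2}$. In other words, $u$ has level $N_0p^{c+2}$ and $v$ is a power series in $q^{p^{n-c-2}}$. Both properties pass to squares and are preserved by $T_\ell$ for primes $\ell\nmid N$. So the form
\[
(T_\ell-\lambda_h(\ell))\,u^2=(T_\ell-\lambda_h(\ell))\,v^2
\]
has both properties, and it vanishes by the second observation. Hence $u^2$ and $v^2$ are eigenforms with the eigenvalues of $h$.
\end{proof}

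Suppose that the identity is not a difference of squares. Then $n\leq2c+4$ for every $p|N$, which is at most $6c$ when $c\geq1$. When $c=0$ we have $n\leq4$ and $p<1728$. This proves Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm4}} \label{sec6}
We multiply $f$ and $h$ by a scalar so that the maximum of $|\vp_f|$ on $\GL_2(\Zh)$ is $1$. Proposition \ref{frame} chooses a cusp. Propositions \ref{lower} and \ref{main} use it to bound $k+l$, $C_g$ and $C_h$. Proposition \ref{condf} then bounds $C_f$.

\begin{prop} \label{frame}
Let $F$ be $g$ or $h$, and write $c_p=v_p(C_F)$. Put
\[
R=\prod_{c_p=1}p,\qquad Y=R\prod_{c_p\geq2}p^{\lfloor c_p/2\rfloor},
\]
so that $Y\geq\sqrt R\,C_F^{1/3}$. There is an $x=\kappa a(D)$, with $\kappa\in\GL_2(\Zh)$ and $D|N$, that has the following properties.
\begin{enumerate}
\item[(a)] $Z^{-k}\leq|\vp_f(x)|\leq Z^k$.
\item[(b)] For $u\in\Zh^\times$ and $\operatorname{Im}z=y\geq\sqrt R$ we have
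\[
\left|\frac{f_{a(u)x}(z)}{\vp_f(a(u)x)}-1\right|\leq\delta(y):=K\tau(R)\log Z\cdot\left(\frac{\sqrt R}{y}\right)^{k-1},
\]
where $K$ is an absolute constant.
\item[(c)] There are $u_0\in\Zh^\times$ and a rational $t_0$ with $1/N\leq t_0\leq6^6/Y$ such that
\[
|W_F(a(t_0u_0)x)|\geq Z^{-O(k)}\|F\|.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Choose $d$ in \eqref{old} with $|\theta_d|=\|F\|$, and put $j_p=v_p(d)$. Let $\mathcal X$ be the set of all $\kappa a(D)$ satisfying the following conditions.
\begin{itemize}
\item If $p\nmid R$, then $v_p(D)=j_p+\lfloor c_p/2\rfloor$.
\item If $p|R$, then either $v_p(D)=j_p+1$ and the lower right entry of $\kappa_p$ is a unit, or $v_p(D)=j_p$ and the lower left entry of $\kappa_p$ is a unit.
\end{itemize}
Let $x$ maximize $|\vp_f|$ on the compact set $\mathcal X$. By \eqref{ind}, each $a(u)x$ is also a maximizer.

We apply Proposition \ref{local}(b) at every $p|N$, with $e_0=v_p(Y)$, and take the product of the measures. By \eqref{fact}, this expresses $\theta_d$ as an integral of $W_F(a(t)x)$ against a measure of total variation $N^{O(k)}$. Writing the idele $t$ as $t_0u_0$ gives (c).

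Next suppose that $D$ is as in the definition of $\mathcal X$, but that the unit condition on $\kappa$ fails exactly at the primes dividing some $r|R$. At such a prime let $m=v_p(D)$, and let $m'$ be the other element of $\{j_p,j_p+1\}$. The Iwasawa decomposition gives
\[
\kappa_pa(p^m)=\sm{t_1}{b}{0}{t_2}\kappa'_p\,a(p^{m'}),\qquad|t_1/t_2|_p=p,
\]
where $\kappa'_p$ satisfies the unit condition for $m'$. By \eqref{ind} we conclude that
\begin{equation}
|\vp_f(\kappa a(D))|\leq r^{k/2}|\vp_f(x)|. \label{dom}
\end{equation}
The Iwasawa decomposition also shows that $\max_\kappa|\vp_f(\kappa a(D))|$ lies between $D^{-k/2}$ and $D^{k/2}$. Together with \eqref{dom}, this gives (a).

For (b) we may take $u=1$. For $\gamma\in\SL_2(\Z)$ with bottom row $(m_1,m_2)$, put $\Phi(m_1,m_2)=\vp_f(\gamma x)/\vp_f(x)$. This defines a function on the primitive vectors modulo $N$, which we extend by zero. By \eqref{dom} there is an integer $\beta$ such that
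\[
|\Phi(m_1,m_2)|\leq\gcd(m_2-\beta m_1,R)^{k/2}.
\]
An Eisenstein series is determined by its constant terms. By M\"obius inversion,
\[
\frac{f_x(z)}{\vp_f(x)}-1=\sum_{(e,N)=1}\frac{\mu(e)}{e^k}\sum_{m_1\geq1}\ \sum_{m_2\in\Z}\frac{\Phi(em_1,em_2)}{(m_1z+m_2)^k}.
\]
For $k=2$ this holds with the sums in the order shown, because $f_x$ is holomorphic (\cite{ds05}, Sections 4.2 and 4.6). The innermost sum has modulus at most
\[
\sum_{r|R}r^{k/2}\left((m_1y)^{-k}+\frac\pi r(m_1y)^{1-k}\right)\leq5\,\tau(R)\left(\frac{\sqrt R}{m_1y}\right)^{k-1}.
\]
This proves (b) for $k\geq3$. For $k=2$ we use it when $m_1\leq N^2$. When $m_1>N^2$, the Fourier expansion of the innermost sum shows that it is $O(e^{-2\pi m_1y/N})$, so these terms contribute $O(1/y)$.
\end{proof}

\begin{prop} \label{lower}
We have $\|h\|\geq Z^{-O(k)}\|g\|$.
\end{prop}
\begin{proof}
Apply Proposition \ref{frame} to $F=g$, and put $x_0=a(u_0)x$. Let $L=K'\log Z$ for a large absolute constant $K'$, and let $y=(l+L)/(4\pi t_0)$. Since $t_0\leq6^6/R$ and $\tau(R)\leq2\sqrt R$, we have $y\geq\sqrt R$ and $\delta(y)\leq1/2$. So $|h_{x_0}|\geq\frac12Z^{-k}|g_{x_0}|$ on the line $\operatorname{Im}z=y$.

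We apply Parseval's formula on this line, keep only the term $t_0$ for $g$, and divide by $t_0^le^{-l-L}$. This gives
\begin{multline*}
Z^{-O(k)}\|g\|^2\leq t_0^{-l}e^{l+L}|\vp_h(x_0)|^2\\
+\sum_tt^k\,|W_h(a(t)x_0)|^2\,(t/t_0)^l\,e^{-(l+L)(t/t_0-1)}.
\end{multline*}
Since $se^{1-s}\leq1$ for $s>0$, and $L\geq t_0$, the last two factors have product at most $e^Le^{-t}$. By \eqref{upper} and $k\leq Z$, the sum is at most $Z^{O(k)}\|h\|^2$.

The first term on the right is non-zero only in Case \ref{case2}. Then $l<k$, and the constant terms of $h^\circ$ at all the cusps are at most $(kN)^{O(k)}$, by its expression as a lattice sum (\cite{ds05}, Theorem 4.5.1). So this term is also at most $Z^{O(k)}\|h\|^2$.
\end{proof}

\begin{prop} \label{main}
For $F=g$ and for $F=h$, and for every $\eps>0$, we have
\[
(k+l)\,C_F^{1/3}\ll_\eps Z^{4\eps}.
\]
\end{prop}
\begin{proof}
Let $M=M_0k$, where $M_0$ is large in terms of $\eps$. We may assume that $Z$ is large in terms of $\eps$ and $M_0$. Take $x$ from Proposition \ref{frame} for $F$. For $t\in\Q_{>0}$ and $u\in\Zh^\times$, write $x_u=a(u)x$ and define
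\begin{align*}
A_g(t,u)&=W_g(a(t)x_u),\\
A_h(t,u)&=t^{k/2}\,W_h(a(t)x_u)/\vp_f(x_u),\\
A_f(t,u)&=t^{(k-l)/2}\,W_f(a(t)x_u)\,\vp_g(x_u)/\vp_f(x_u).
\end{align*}
In Case \ref{case1} we have $\vp_f\vp_g=0$, and so $A_f=0$. Put $E=A_h-A_f-A_g$. By \eqref{four}, the identity $h=fg$ says that
\begin{equation}
\sum_tt^{l/2}E(t,u)e(tz)=\left(\frac{f_{x_u}(z)}{\vp_f(x_u)}-1\right)\sum_tt^{l/2}A_g(t,u)e(tz). \label{err}
\end{equation}
For any such family $A$, we define
\[
|A|^2=\int_{\Zh^\times}\sum_{t>0}|A(t,u)|^2\,t^{-2M}\,du.
\]
We write $|A|_{\leq s}$ and $|A|_{>s}$ when the sum is restricted to $t\leq s$ or to $t>s$. Choose a prime $p\geq11$ with $p\nmid N$ and $p\ll\log Z$, and put
\[
\nu=l+2M,\qquad y_0=\sqrt R\,Z^\eps,\qquad s=\frac{\nu}{8\pi p^2y_0},\qquad\sigma=\min(s,\sqrt s).
\]

\emph{Step 1: $E$ is small.} For $y\geq y_0$, Parseval's formula, \eqref{err} and Proposition \ref{frame}(b) give
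\[
\sum_t|E(t,u)|^2t^le^{-4\pi ty}\leq\delta(y_0)^2\sum_t|A_g(t,u)|^2t^le^{-4\pi ty}.
\]
We multiply by $y^{\nu-1}$ and integrate over $y\geq y_0$ and over $u$. If $t\leq p^2s$, then $4\pi ty_0\leq\nu/2$. For $\nu\geq8$, Chebyshev's inequality gives $\int_{\nu/2}^\infty v^{\nu-1}e^{-v}dv\geq\G(\nu)/2$. Hence
\begin{equation}
|E|_{\leq p^2s}\leq2\,\delta(y_0)\,|A_g|\leq Z^{-\eps k/4}\,|A_g|. \label{step1}
\end{equation}

\emph{Step 2: $E$ controls $A_g$ and $A_h$.} Let $\varpi\in\Zh^\times$ have component $1$ at $p$ and component $p$ elsewhere. Suppose that $v_p(t)=0$. For $G\in\{f,g,h\}$ and $j\geq0$, equations \eqref{ind}, \eqref{fact} and \eqref{kir} give
\begin{equation}
A_G(p^jt,\varpi^{-j}u)=\beta_{G,j}\,A_G(t,u),\qquad\beta_{G,j}=\xi_G^{\,j}\,p^{-jl/2}\lambda_G(p^j), \label{hecke}
\end{equation}
where $\xi_G$ is a constant of modulus $1$. We have $\beta_{G,0}=1$ and $|\beta_{G,j}|\leq p^{O(kj)}$. We claim that
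\begin{equation}
|A_g(t,u)|+|A_h(t,u)|\leq p^{O(k)}\sum_{j=0}^2|E(p^jt,\varpi^{-j}u)|. \label{bez}
\end{equation}

In Case \ref{case1}, the Hecke relation at $p^2$ shows that $|\beta_{G,1}^2-\beta_{G,2}|$ equals $p^{-1}$ for $G=g$ and $p^{k-1}$ for $G=h$. Therefore $|\beta_{g,j}-\beta_{h,j}|\geq p^{-O(k)}$ for $j=1$ or for $j=2$. Solving two linear equations gives \eqref{bez}.

In Case \ref{case2}, the number $|\lambda_G(p^j)|p^{-j(k_G-1)}$ lies between $0.9$ and $1.1$, and the weights satisfy $l<k<k+l$. Consider the determinant of the $3\times3$ matrix $(\xi_G^{\,j}\lambda_G(p^j))_{0\leq j\leq2}$, and put $S=p^{(k-1)+2(k+l-1)}$. One of its six terms has modulus at least $0.81S$. Each of the others has modulus at most $1.21S/p$. As $p\geq11$, the determinant has modulus at least $S/4$. Since $l<k$, Cramer's rule gives \eqref{bez}.

For $M_0$ large, \eqref{hecke} shows that the terms with $v_p(t)=0$ make up at least half of $|A_G|_{\leq s}^2$. Combining \eqref{bez} and \eqref{step1}, and using $p\ll\log Z$, we get
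\[
|A_g|_{\leq s}+|A_h|_{\leq s}\leq p^{O(M)}\,|E|_{\leq p^2s}\leq\tfrac12|A_g|.
\]
Hence $|A_g|\leq2|A_g|_{>s}$ and $|A_h|_{\leq s}\leq|A_g|_{>s}$.

\emph{Step 3: comparison with $t_0$.} Once $M_0$ is large, \eqref{upper} gives for $t>s$
\[
|A_g(t,u)|\,t^{-M}\leq Z^{O(k)}\,\sigma^{-M}\max(1,t)^{-1}\,\|g\|.
\]
Summing the squares over $t\in N^{-1}\Z$ and using Step 2, we find that
\begin{equation}
|A_g|+|A_h|_{\leq s}\leq Z^{O(k)}\,\sigma^{-M}\,\|g\|. \label{tail}
\end{equation}
We claim that $t_0\geq Z^{-\eps}\sigma$. This is clear if $t_0>s$, so suppose that $t_0\leq s$. The value $A_F(t_0,u)$ depends only on $u$ modulo $N$. So Propositions \ref{frame} and \ref{lower} show that the left side of \eqref{tail} is at least $Z^{-O(k)}t_0^{-M}\|g\|$. The implied constants here and in \eqref{tail} do not depend on $M_0$. Hence $t_0\geq Z^{-O(1/M_0)}\sigma$, which proves the claim.

It follows that $\sigma\leq6^6Z^\eps/Y$, and therefore that $s\leq6^{12}Z^{2\eps}/Y$. On the other hand, $s\geq(k+l)Z^{-2\eps}/\sqrt R$ by the definition of $s$. Thus
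\[
(k+l)\,C_F^{1/3}\leq(k+l)\,Y/\sqrt R\leq6^{12}Z^{4\eps}. \qedhere
\]
\end{proof}

\begin{prop} \label{condf}
We have $C_f\leq(6C_gC_h)^6$.
\end{prop}
\begin{proof}
Let $\mu_1,\mu_2$ be the characters attached to $f$ in \eqref{ind}. In Case \ref{case2} we have $\vp_h=\vp_f\vp_g\neq0$. So each $\mu_i$ is the quotient of the corresponding characters of $h$ and $g$, and $C_f\leq C_gC_h$.

Now assume Case \ref{case1}, and choose $x$ with $\vp_f(x)\neq0$. The forms $g_{a(u)x}$, for $u\in\Zh^\times$, have no constant term. Let $t_1$ be the least exponent that occurs in any of them, say for $u=u_1$. We replace $x$ by $a(t_1u_1)x$ and compare coefficients of $e(z)$ in $h=fg$. This gives $W_g(x)\neq0$ and
\begin{equation}
W_h(a(u)x)=\mu_1(u)\,\vp_f(x)\,W_g(a(u)x)\qquad\text{for all }u\in\Zh^\times. \label{top}
\end{equation}

Fix $p|N$. Let $c=\max(v_p(C_g),v_p(C_h))$, and replace $c$ by $1$ if $c=0$ and $p\leq3$. Let $\mathcal U=1+p^c\Z_p$, or $\mathcal U=\Z_p^\times$ if $c=0$. The central characters of $g$ and $h$ are trivial on $\mathcal U$, and hence so is $\mu_1\mu_2$. It is therefore enough to show that $\mu_1$ has conductor exponent at most $3c$ at $p$.

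Multiplying $x_p$ on the right by an element close to the identity, we may assume that it is a scalar times $n(b_0)x'$, where $x'=a(y)wn(b)$ and $b\neq0$. Let $W_j$ be one of the local functions in \eqref{fact} for $g$ or $h$. It is right invariant under $n(p^{-j}\Z_p)$ and $n^-(p^{j+c}\Z_p)$, and under the diagonal matrices with entries in $\mathcal U$. For $u\in\mathcal U$ we have
\[
a(u)x'=a(y)\,w\,n(b/u)\sm100u=n(-yu/b)\sm{-y/b}00{-b}n^-\!\left(\tfrac1{bu}\right)a(u).
\]
If $j\geq-v_p(b)-c$, the first expression shows that $W_j(a(u)x')$ is constant on $\mathcal U$. Otherwise the second shows that it is a constant times $X(u)=\psi(-yu/b)$. After cancelling the common factor $\psi(ub_0)$, equation \eqref{top} becomes
\begin{equation}
\mu_1(u)\,(\alpha+\alpha'X(u))=\gamma+\gamma'X(u)\qquad(u\in\mathcal U) \label{mob}
\end{equation}
for constants with $\alpha+\alpha'X(1)\neq0$. Put $m=1+p^c$, which lies in $\mathcal U$.

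Suppose that $X$ takes at most $m+1$ values on $\mathcal U$. If $c=0$, then $p\geq5$ and $m+1=3$, so $X$ is constant on $\Z_p^\times$. If $c\geq1$, then $X$ is constant on $1+p^{2c+1}\Z_p$. By \eqref{mob}, the character $\mu_1$ is trivial on the same group, and we are done.

Suppose that $X$ takes more than $m+1$ values. We have $X(mu)=X(u)^m$. Comparing \eqref{mob} at $u$ and at $mu$, we see that all these values are roots of
\[
(\gamma+\gamma'T^m)(\alpha+\alpha'T)-\mu_1(m)(\gamma+\gamma'T)(\alpha+\alpha'T^m),
\]
where $m$ is viewed in $\Z_p^\times$. This polynomial has degree at most $m+1$, so it is zero. The rational function $\rho(T)=(\gamma+\gamma'T)/(\alpha+\alpha'T)$ therefore satisfies $\rho(T^m)=\mu_1(m)\rho(T)$, and comparing degrees shows that it is constant. Hence $\mu_1(u)=1$ whenever $\alpha+\alpha'X(u)\neq0$. The fibres of $X$ have equal measure, so this holds on more than half of $\mathcal U$. Thus $\mu_1$ is trivial on $\mathcal U$.
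\end{proof}

Since $\eps$ is arbitrary, Propositions \ref{main} and \ref{condf} prove Theorem \ref{thm4}.

\section{Families of Product Identities} \label{sec7}
In this section $E_k$ is the Eisenstein series of level $1$ with constant term $1$, and $\eta$ is the Dedekind eta function.

The identities covered by Theorem \ref{thm1} can move in families at a fixed level. For instance, every non-zero element of $\M_6(\G_0(2))$ is an eigenform. So the product
\[
\big(2E_2(2z)-E_2(z)\big)\cdot\big(E_4(z)+cE_4(2z)\big)
\]
is an eigenform for every $c\in\C$. This is why we bound the level and the weights instead of counting identities.

Neither hypothesis of Theorem \ref{thm1} can be removed. For $d>1$ and $c\in\C^\times$, consider
\begin{align*}
E_8(z)-c^2E_8(dz)&=\big(E_4(z)+cE_4(dz)\big)\cdot\big(E_4(z)-cE_4(dz)\big),\\
\Delta(2z)-c^2\Delta(2dz)&=\big(\eta(2z)^{12}+c\,\eta(2dz)^{12}\big)\cdot\big(\eta(2z)^{12}-c\,\eta(2dz)^{12}\big).
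\end{align*}
These are primitive identities of levels $d$ and $4d$. The first satisfies (i) and the second satisfies (ii). For prime $d\geq5$, the first belongs to the case classified by Emmons \cite{emmons05}.

\begin{rmk}
It is natural to expect that every primitive identity other than a difference of squares has bounded level and weights. We have not proved this when $f$ and $g$ are both cusp forms, or when $k=l$ and all three forms are Eisenstein series. In these two cases, Theorem \ref{thm2} reduces the problem to bounding the weights and the conductors. In the first case there is no constant term to work with. In the second, $f$ and $g$ may have the same eigenvalue at the auxiliary prime $p$, and then \eqref{bez} can fail. We have also not computed $B$. The value given by the proof is far too large to yield a table like the one in \cite{johnson13}.
\end{rmk}

\end{document}
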